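\documentclass[10pt,twoside]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb,amsmath,mathrsfs}

\title[Riemann-Roch by exchanging two integrations]
{The Riemann-Roch formula for oriented cohomologies\\
 by exchanging two integrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmi}{Theorem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{num}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}

\renewcommand{\AA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\base}{\mathscr S}
\newcommand{\SH}{S\mathscr H}
\newcommand{\thom}{\mathfrak t}
\newcommand{\pur}{\mathfrak p}
\DeclareMathOperator{\td}{Td}
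\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}

\begin{document}

\begin{abstract}
We give a short proof of D\'eglise's Riemann-Roch theorem, for an arbitrary
morphism of absolutely pure oriented cohomology theories and an arbitrary
projective lci morphism, and of its companion for residues.
The source of the morphism is embedded in a product of two projective spaces,
the two factors are given different orientations, and the order of integration
is exchanged. This one computation shows both that the Gysin morphism is well
defined and that it satisfies the Riemann-Roch formula.
Projective spaces need no separate treatment, and the compatibility of Gysin
morphisms with composition is never used.
Everything is proved from the axioms of cohomology with supports.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

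\noindent\textbf{History.}
Grothendieck proved his Riemann-Roch formula by factoring a projective morphism
into a closed immersion and a projection, treating each by its own argument,
and composing the results (\cite{BS}). Topologists then understood that such a
formula holds for any multiplicative transformation of oriented cohomology
theories (\cite{Dyer}). Panin and Smirnov proved this for smooth varieties over
a field (\cite{PanRR,Smi}). D\'eglise showed in \cite{Deg} that the base field
can be replaced by the absolute purity property, which opens the theory to
regular schemes of mixed characteristic. His main result is the following
(\cite[Th. 4.3.2 and 4.2.3]{Deg}).

\begin{thmi}[D\'eglise]
Let $(\E,c)$ and $(\F,d)$ be absolutely pure oriented ring spectra over a
category of schemes $\base$, and let $\varphi:\E\to\F$ be a morphism of ring
spectra, with Todd class $\td_\varphi$.
For a projective lci morphism $f:Y\to X$ in $\base$ with virtual tangent bundle
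$\tau_f$, and $y\in\E(Y)$,
$$
\varphi\big(f_*(y)\big)=f_*\big(\td_\varphi(\tau_f).\varphi(y)\big).
$$
For a regular closed immersion $Z\to X$ in $\base$, and $u\in\E(X-Z)$,
$$
\partial_{X,Z}\big(\varphi(u)\big)
 =\td_\varphi(-N_ZX).\varphi\big(\partial_{X,Z}(u)\big).
$$
\end{thmi}

The Gysin morphism $f_*$ is not given in advance. One puts $f_*=p_*i_*$ for a
factorization $f=pi$ through a projective space, and much of the work in
\cite{Deg} goes into showing that this does not depend on the factorization.
We prove the theorem together with this construction. We work axiomatically,
so that the non-representable case of \cite[\S 6]{Deg} is also covered.

\bigskip

\noindent\textbf{Exchanging two integrations.}
By naturality, the problem is to compare two orientations $c$ and $d$ of one
theory. Take two factorizations $f=pi=qk$ through projective spaces $P$ and $Q$
over $X$, possibly equal, and put $j=(i,k):Y\to P\times_XQ$. Push a class
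forward along $j$, then integrate it \emph{over $P$ using $c$ and over $Q$
using $d$}. The two integrations commute, since they act on different tensor
factors. One order gives the Gysin morphism of $f$ for $c$, computed with $P$.
The other gives that for $d$, computed with $Q$. On the way, the orientation is
changed once on each of the immersions $i$, $j$, $k$. This costs the Todd class
of
$$
[N_j]-[N_i]-[N_k],
$$
which is $\tau_f$. For $c=d$, the same computation is the independence of the
factorization.

Two facts are needed. The first compares the Thom classes of $c$ and $d$, and
amounts to dividing $\Psi(u)-\Psi(v)$ by $u-v$ (Lemma \ref{lm:thom}). The second
says that integration over $Q$ turns $j_*$ into $i_*$ (Lemma \ref{lm:lift}).
After one deformation to the normal bundle, it is the multiplicativity of the
top Chern class.

\bigskip

\noindent\textbf{Comparison with the work of D\'eglise and Navarro.}
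The proof in \cite{Deg} introduces a refined product on cohomology with
supports, by means of the localization theorem of Morel and Voevodsky. It then
proves the associativity of fundamental classes on a double deformation space,
imports the properties of projections from \cite{Deg8} through a category of
modules over the cobordism spectrum, and deduces that $f_*$ is well defined.
The formula is proved afterwards, for immersions and then for projections.
Here the refined product, the double deformation space, associativity, cobordism
and the separate case of projections all disappear. No formal group law is used
either. In particular, the refined product can be dropped from the axioms of
\cite[Def. 6.1.1]{Deg} as far as the theorem is concerned.

The shortest earlier treatment we know is Navarro's version of Panin's proof
(\cite{Nav1}). It concerns smooth quasi-projective varieties over a field, and
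takes functorial direct images for all projective morphisms as an axiom. Thus it
begins after the construction that we have to carry out.
The theorem has also been extended to singular schemes and to non-projective
morphisms (\cite{Nav2,NN,DegBiv}; see also \cite{DJK}). These extensions rest on
Gabber's construction of fundamental classes or on the six functors formalism.
We use neither, and we do not recover these more general statements.

Several ingredients below are borrowed. The style of the axioms is that of
Panin and Smirnov (\cite{Pan1}). The results of Section \ref{sec:orient} go back
to Grothendieck (\cite{Gro}), Morel, Panin and Smirnov, and are proved only to
keep the paper self-contained. Deformation to the normal bundle is used as in
\cite{BFM,PanRR}. The definition of $p_*$ by the class of the diagonal is
D\'eglise's (\cite{Deg8,Deg}), and the triangular shape of that class is proved
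in \cite{Deg8} and \cite{Nav1}. The reduction to a change of orientation, and
the insight that the formula for the diagonal controls projective space, are in
\cite{Deg}. Finally, for a single orientation, the embedding in $P\times_XQ$ is
the usual way to compare two factorizations (see \cite[Lem. 5.11]{Deg8}).
What seems to be new is the use of two orientations on this product,
together with the direct proof of Lemma \ref{lm:lift}.

\subsection*{Outline of the work}

Section \ref{sec:coh} states the axioms, and Section \ref{sec:orient} constructs
Chern and Thom classes. Section \ref{sec:Gysin} defines the Gysin morphisms of
immersions and of projections and relates them. Section \ref{sec:RR} proves the
Riemann-Roch formulas. A reader who knows these definitions can go directly to
Lemma \ref{lm:lift} and Section \ref{sec:RR}.
Beyond this introduction, \cite{Deg} is cited only to match definitions.

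\section*{Notations and conventions}

Schemes are noetherian and finite dimensional. We fix a category $\base$ of
schemes. A \emph{regular pair} $(X,Z)$ is a regular closed immersion $i:Z\to X$
between schemes of $\base$; its normal bundle is written $N_ZX$ or $N_i$.
As in \cite{Deg}, $\base$ is closed under open subschemes, projective bundles
and blow-ups of regular pairs, and it is understood to contain the natural
morphisms between these (projections, sections, graphs). It then contains
torsors under vector bundles, which are open in projective bundles. The main
examples are regular schemes, and smooth schemes over a base.

A \emph{projective lci morphism} $Y\to X$ is a composite of a regular closed
immersion $Y\to\PP^n_X$ and the projection.
Ranks and codimensions are taken to be constant; otherwise one works on each
connected component.

For a vector bundle $V$ over $X$, we write $\PP(V)$ for the bundle of lines in
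$V$ and $\lambda$ for its tautological line bundle. We put
$\bar V=\PP(V\oplus\cO)$. It contains $V=\bar V-\PP(V)$ and the zero section
$X=\PP(\cO)$.

A morphism of regular pairs $f:(X',Z')\to(X,Z)$ is \emph{transversal} if
$Z'=f^{-1}(Z)$ as schemes and the two codimensions are equal. Then $N_{Z'}X'$ is
the pullback of $N_ZX$, because the map of conormal sheaves is a surjection of
locally free sheaves of the same rank.

\section{Cohomology with supports and purity}\label{sec:coh}

\subsection{Axioms}

\begin{df}\label{df:coh}
A \emph{cohomology theory} $\E$ gives, for $X$ in $\base$ and a closed subset
$Z\subset X$, a bigraded group $\E_Z(X)=\bigoplus\E^{n,m}_Z(X)$, with functorial
pullbacks $f^*:\E_Z(X)\to\E_{f^{-1}(Z)}(X')$. The group $\E(X):=\E_X(X)$ is a
bigraded ring, graded commutative for the degree $n$, and $\E_Z(X)$ is a bigraded
$\E(X)$-module, compatibly with pullbacks. We require:
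\begin{itemize}
\item \textit{Localization}: there is a natural long exact sequence
$$
\cdots\to\E^{n,m}_Z(X)\to\E^{n,m}(X)\to\E^{n,m}(X-Z)
 \xrightarrow{\delta}\E^{n+1,m}_Z(X)\to\cdots
$$
The first map, called forgetting the support, is $\E(X)$-linear. The second is
the restriction. The map $\delta$ commutes with multiplication by classes of
even degree in $\E(X)$.
\item \textit{Excision}: $\E_Z(X)\to\E_Z(U)$ is bijective for an open subscheme
$U\supset Z$.
\item \textit{Homotopy}: $\E(X)\to\E(\AA^1_X)$ is bijective.
\end{itemize}
An \emph{orientation} is a natural map of sets $c:\Pic(X)\to\E^{2,1}(X)$ such
that $c(\cO)=0$ and $(1,c(\lambda))$ is an $\E(X)$-basis of $\E(\PP^1_X)$.
A \emph{morphism} of theories is a family of bigraded maps
$\E_Z(X)\to\F_Z(X)$ compatible with pullbacks, units, products and localization
sequences.
\end{df}

\begin{ex}\label{ex:spectra}
An absolute oriented ring spectrum (\cite[Def. 1.2.1, 2.1.2]{Deg}) gives such a
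theory:
$$
\E^{n,m}_Z(X)=\Hom_{\SH(X)}\big(X/X-Z,\E_X(m)[n]\big).
$$
The three axioms hold by construction of $\SH$, and $c(L)$ is the pullback of the
orientation along the classifying map of $L$ (\cite[\S 4]{MV}). On $\PP^1_X$, the
class $c(\lambda)$ is the suspension $\eta$ of the unit, so $(1,c(\lambda))$ is a
basis. For commutativity, recall that the symmetry of $\PP^1\wedge\PP^1$ is stably
the automorphism $t\mapsto-t$ of $\PP^1$ (\cite[\S 6.1]{Mor}). This automorphism
preserves $\lambda$, hence $\eta$, so it acts trivially on $\E$ and only the
simplicial sign remains. A morphism of ring spectra $\varphi:\E\to\F$ preserves
$\eta$, so $\varphi\circ c$ is an orientation of $\F$.

The arithmetic cohomologies of \cite[Def. 6.1.1]{Deg} are also examples. We read
that definition with the conventions which are tacit there and hold in its
examples: products are unital and graded commutative, boundary maps are linear
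up to sign, and morphisms preserve $\eta$.
\end{ex}

\begin{lm}\label{lm:MV}
Let $\E$ be a cohomology theory.
\begin{enumerate}
\item Let $X=U\cup U'$ be an open cover. If $a\in\E(X)$ vanishes on $U$ and
$b\in\E(X)$ vanishes on $U'$, then $ba=0$.
\item Let $\pi:W\to X$ be in $\base$ and let $w_1,\dots,w_r\in\E(W)$ be
homogeneous of even degree. Call an open $U\subset X$ \emph{good} if these classes
restrict to an $\E(U)$-basis of $\E(\pi^{-1}U)$. If $X$ has a cover by open sets
whose open subsets are all good, then $X$ is good.
\end{enumerate}
In particular, a torsor under a vector bundle has the same cohomology as its base.
\end{lm}
\begin{proof}
(1) Put $Z=X-U$ and lift $a$ to $\tilde a\in\E_Z(X)$. Then $b\tilde a$ vanishes in
$\E_Z(U')$, hence in $\E_Z(X)$ by excision.

(2) By induction on the size of the cover, we may assume $X=U\cup U'$ with $U$,
$U'$ and $U\cap U'$ good. Put $Z=X-U$. The map $(x_a)\mapsto\sum w_a.\pi^*x_a$
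commutes with localization sequences. By the five lemma it is bijective for
$(U',Z)$, hence for $(X,Z)$ by excision, hence for $X$ by the five lemma.
\end{proof}

\subsection{Absolute purity}

\begin{num}\label{num:def}
Let $(X,Z)$ be a regular pair with normal bundle $N$. Let $B$ be the blow-up of
$\AA^1_X$ along $0\times Z$. Its fiber over $1$ is $X$, its exceptional divisor is
$\bar N$, and it contains $\AA^1_Z$ as a strict transform. This gives transversal
morphisms of regular pairs (see \cite[\S 5.1]{Ful})
\begin{equation}\label{eq:def}
(X,Z)\xrightarrow{\sigma_1}(B,\AA^1_Z)\xleftarrow{\sigma_0}(\bar N,Z).
\end{equation}
The diagram lies over $X$ and is natural for transversal morphisms. If $I$ is the
ideal of $Z$, the spectrum $D$ of $\cO_X[t,I/t]$ is an open neighborhood of
$\AA^1_Z$ in $B$, with $D\cap\bar N=N$.
\end{num}

\begin{df}
The theory $\E$ is \emph{absolutely pure} if, for every regular pair, the maps
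$$
\E_Z(X)\xleftarrow{\sigma_1^*}\E_{\AA^1_Z}(B)\xrightarrow{\sigma_0^*}\E_Z(\bar N)
$$
are bijective.
\end{df}
By excision one can replace $B$ and $\bar N$ by $D$ and $N$. This is the form used
in \cite[Def. 1.3.2]{Deg}.

\section{Orientations and characteristic classes}\label{sec:orient}

In this section, $(\E,c)$ is an oriented theory. On any projective bundle we put
$h=-c(\lambda)$.

\subsection{Chern classes}

\begin{prop}\label{prop:PBF}
Let $V$ be a vector bundle of rank $r$ over $X$. Then $(1,h,\dots,h^{r-1})$ is an
$\E(X)$-basis of $\E(\PP(V))$.
\end{prop}
\begin{proof}
By Lemma \ref{lm:MV}(2), it is enough to treat trivial bundles. This settles all
bundles of rank at most $2$. We treat $P=\PP^n_X=\PP(\cO^n\oplus\cO)$ by induction
on $n$.

Put $H=\PP(\cO^n)$ and $o=\PP(\cO)$. The blow-up $\beta:P'\to P$ of $o$ is the
projective bundle $\pi:\PP(\lambda_H\oplus\cO)\to H$, with tautological bundle
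$\beta^*\lambda$. The schemes $P-H$ and $P'-H$ are vector bundles over $X$ and $H$
respectively, and $\lambda$ is trivial on them. So localization gives exact
sequences
$$
0\to\E_H(P)\to\E(P)\to\E(X)\to0,\qquad 0\to\E_H(P')\to\E(P')\to\E(H)\to0,
$$
and $h$ lifts to a class $\tilde h\in\E_H(P)$. By the case of rank $2$, the class
$\beta^*\tilde h$ is an $\E(H)$-basis of $\E_H(P')$. By excision,
$\E_H(P)=\E_H(P-o)=\E_H(P')$, and on $P-o$ we have $\lambda\simeq\pi^*\lambda_H$.
By induction, the classes $h^a\tilde h$ for $0\le a<n$ therefore form an
$\E(X)$-basis of $\E_H(P)$. The first exact sequence concludes.
\end{proof}

\begin{num}\label{num:chern}
Let $\chi_V(t)=\sum_{a=0}^r c_a(V)t^{r-a}$ be the unique monic polynomial of degree
$r$ such that $\chi_V(h)=0$ in $\E(\PP(V))$. Its coefficients are the
\emph{Chern classes} of $V$, and we put $e(V)=c_r(V)$. They commute with pullback,
and $\chi_L(t)=t+c(L)$ for a line bundle $L$.

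The scheme $\PP(V\oplus W)-\PP(W)$ is a vector bundle over $\PP(V)$, on which
$\lambda$ comes from $\PP(V)$. So $\chi_V(h)$ vanishes on it. Likewise $\chi_W(h)$
vanishes outside $\PP(V)$. Lemma \ref{lm:MV}(1) gives $\chi_V(h)\chi_W(h)=0$, that is
\begin{equation}\label{eq:whitney}
\chi_{V\oplus W}=\chi_V.\chi_W,\qquad e(V\oplus W)=e(V).e(W).
\end{equation}
In particular $\chi_{\cO^r}=t^r$ and $\E(\PP^n_X)=\E(X)[h]/(h^{n+1})$.
For $a>0$ the class $c_a(V)$ is locally zero, hence nilpotent by
Lemma \ref{lm:MV}(1).

We will use the \emph{splitting principle}. Finitely many short exact sequences of
vector bundles over $X$ become split, with terms that are sums of line bundles,
after pullback along a tower $X'\to X$ of projective bundles and torsors under
vector bundles. The map $\E(X)\to\E(X')$ is injective by
Proposition \ref{prop:PBF} and Lemma \ref{lm:MV}.
\end{num}

\subsection{Thom classes}

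\begin{num}\label{num:thom}
The \emph{Thom class} of $V$ is $\thom(V)=\chi_V(h)\in\E(\bar V)$. As $\bar V-X$ is a
line bundle over $\PP(V)$, the restriction $\E(\bar V)\to\E(\bar V-X)$ is the
surjection
$$
\E(X)[t]/(t\chi_V)\to\E(X)[t]/(\chi_V).
$$
Therefore $\E_X(\bar V)\to\E(\bar V)$ is injective, and we regard it as an inclusion.
Its image is the free $\E(X)$-module with basis $\thom(V)$. Moreover
\begin{equation}\label{eq:thom}
h.\thom(V)=0,\qquad \thom(V)|_V=e(V),
\end{equation}
the second equality because $\lambda$ is trivial on $V$.
\end{num}

\section{Gysin morphisms}\label{sec:Gysin}

In this section, $(\E,c)$ is an absolutely pure oriented theory.

\subsection{Closed immersions and residues}

\begin{df}
Let $(X,Z)$ be a regular pair, with immersion $i$ and normal bundle $N$. The
\emph{purity isomorphism} is
$$
\pur:\E(Z)\to\E_Z(X),\qquad
z\mapsto\sigma_1^*(\sigma_0^*)^{-1}\big(z.\thom(N)\big).
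$$
The \emph{Gysin morphism} $i_*:\E(Z)\to\E(X)$ is $\pur$ followed by forgetting the
support. The \emph{residue} is $\partial_{X,Z}=\pur^{-1}\delta:\E(X-Z)\to\E(Z)$.
\end{df}
These are the maps of \cite[Def. 3.1.2]{Deg}. There $\pur(z)$ is written as the
refined product of $z$ with $\pur(1)$, which is the same class because that product
commutes with $\sigma_0^*$ and $\sigma_1^*$.

\begin{prop}\label{prop:closed}
Keep the above notations.
\begin{enumerate}
\item The map $i_*$ is $\E(X)$-linear, and its image vanishes on $X-Z$.
\item The maps $\pur$ and $i_*$ commute with transversal pullback.
\item If $i:Z\to\bar V$ is the zero section, then $i_*(z)=z.\thom(V)$.
\item If $Z$ is the zero scheme of a section of a vector bundle $V$ over $X$ whose
rank is the codimension of $Z$, then $i_*(1)=e(V)$.
\end{enumerate}
\end{prop}
\begin{proof}
Points (1) and (2) hold because the diagram \eqref{eq:def} lies over $X$ and is
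natural, as is the Thom class.

For (3), by (2) and excision, it is enough to compute $\pur$ for the pair $(V,Z)$.
Here $D=\AA^1\times V$, and both $\sigma_0$ and $\sigma_1$ are sections of the
projection $(D,\AA^1_Z)\to(V,Z)$. So $\sigma_1^*(\sigma_0^*)^{-1}$ is the identity of
$\E_Z(V)$.

In (4), the section is a transversal morphism $(X,Z)\to(\bar V,X)$ which factors
through $V$. Apply (2), (3) and \eqref{eq:thom}.
\end{proof}

\subsection{Integration over a projective space}

\begin{num}
Let $p:P=\PP^n_X\to X$ be the projection and $\Delta:P\to P\times_XP$ the diagonal.
Let $h_1,h_2$ be the two pullbacks of $h$, and write
$$
\Delta_*(1)=\sum_{0\le a,b\le n}m_{ab}\,h_1^ah_2^b,\qquad m_{ab}\in\E(X).
$$
For a section $s$ of $p$, the morphism $s\times1:(P,s(X))\to(P\times_XP,P)$ is
transversal. Hence
\begin{equation}\label{eq:section0}
s_*(1)=\sum_{a,b}m_{ab}\,s^*(h)^a\,h^b.
\end{equation}
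For the zero section of $P=\PP(\cO^n\oplus\cO)$, this reads $h^n=\sum_bm_{0b}h^b$, by
Proposition \ref{prop:closed}(3). Moreover $(h_1-h_2)\Delta_*(1)=0$ by linearity, so
$m_{ab}$ depends only on $a+b$. Thus $m_{ab}=0$ for $a+b<n$ and $m_{ab}=1$ for
$a+b=n$. The entries have even degree, and the matrix $(m_{ab})$ is symmetric and
invertible.
\end{num}

\begin{df}\label{df:proj}
We let $p_*:\E(P)\to\E(X)$ be the unique $\E(X)$-linear map such that
$\sum_bm_{ab}\,p_*(h^b)$ is $1$ for $a=0$, and $0$ for $0<a\le n$.
\end{df}
This is the map of \cite[Def. 3.2.2, Rem. 3.2.3]{Deg}. It commutes with any base
change $X'\to X$ in $\base$, because the $m_{ab}$ do. By \eqref{eq:section0}, every
section $s$ of $p$ satisfies
\begin{equation}\label{eq:section}
p_*s_*(1)=1.
\end{equation}

\subsection{Lifting an immersion}

\begin{num}\label{num:lift}
Let $(M,Y)$ be a regular pair of codimension $r$, with immersion $i$. Let
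$q:\PP^m_M\to M$ be the projection, and let $j:Y\to\PP^m_M$ satisfy $qj=i$. Then $j$ is
a section $\gamma:Y\to\PP^m_Y$ followed by the inclusion $\PP^m_Y\subset\PP^m_M$. So it
is a regular closed immersion of codimension $r+m$, and in $K_0(Y)$,
\begin{equation}\label{eq:normal}
[N_j]=[N_i]+[j^*T_q].
\end{equation}
\end{num}

\begin{lm}\label{lm:lift}
In the above situation, $q_*j_*=i_*$.
\end{lm}
\begin{proof}
\underline{Case of a zero section}: assume $M=\bar V$ for a vector bundle $V$ over
$Y$, with projection $\pi:M\to Y$. Both sides are $\E(Y)$-linear through $\pi$, so it
is enough to evaluate them at $1$. Let $s$ be the section of $q$ obtained from
$\gamma$ by base change along $\pi$.

On $M$, the subscheme $Y$ is the zero scheme of $\lambda\to\pi^*V$, a section of the
rank $r$ bundle $A=\uHom(\lambda,\pi^*V)$. On $\PP^m_M$, with tautological bundle
$\lambda'$, the subscheme $s(M)$ is the zero scheme of
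$q^*s^*\lambda'\to\cO^{m+1}/\lambda'$, a section of a rank $m$ bundle $C$. So
$j(Y)=q^{-1}(Y)\cap s(M)$ is the zero scheme of a section of $q^*A\oplus C$.
Proposition \ref{prop:closed}(4) and \eqref{eq:whitney} give
$$
j_*(1)=e(q^*A).e(C)=q^*\big(i_*(1)\big).s_*(1).
$$
Applying $q_*$ and \eqref{eq:section}, we get $q_*j_*(1)=i_*(1)$.

\smallskip

\underline{General case}: form the diagram \eqref{eq:def} for $(M,Y)$. The section
$\gamma$ defines lifts $\tilde\jmath:\AA^1_Y\to\PP^m_B$ and $j_0:Y\to\PP^m_{\bar N}$ of
its other two immersions. The induced morphisms
$$
(\PP^m_M,Y)\to(\PP^m_B,\AA^1_Y)\leftarrow(\PP^m_{\bar N},Y)
$$
are cartesian, and all three pairs have codimension $r+m$, so they are transversal.
Let $y\in\E(Y)$, pull it back to $\AA^1_Y$, and put
$u=q_*\tilde\jmath_*(y)\in\E(B)$. By base change and the first case,
$$
u|_{B-\AA^1_Y}=0,\qquad \sigma_1^*(u)=q_*j_*(y),\qquad
\sigma_0^*(u)=q_*j_{0*}(y)=y.\thom(N).
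$$
By the first equality, $u$ lifts to $\tilde u\in\E_{\AA^1_Y}(B)$. Since
$\E_Y(\bar N)\to\E(\bar N)$ is injective, the third gives
$\sigma_0^*(\tilde u)=y.\thom(N)$. Therefore $\sigma_1^*(\tilde u)=\pur(y)$ by
definition of $\pur$. Forgetting the support, we get $q_*j_*(y)=i_*(y)$.
\end{proof}

\section{Riemann-Roch formulas}\label{sec:RR}

In this section, $(\E,c)$ and $(\F,d)$ are absolutely pure oriented theories, and
$\varphi:\E\to\F$ is a morphism such that $\varphi\circ c$ is an orientation of $\F$.
This last condition is automatic in Example \ref{ex:spectra}. We still write $c$ for
$\varphi\circ c$. So $\F$ carries two orientations, and an upper index $c$ or $d$
tells which one is used.

\subsection{Todd classes}

\begin{num}\label{num:natural}
The morphism $\varphi:(\E,c)\to(\F,c)$ preserves $h$, hence $\chi_V$ and $\thom(V)$.
It commutes with $\sigma_0^*$, $\sigma_1^*$ and $\delta$, hence with $\pur$, $i_*$ and
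$\partial_{X,Z}$. It then preserves the matrix $(m_{ab})$, so it commutes with $p_*$:
\begin{equation}\label{eq:natural}
\varphi\,i_*=i^c_*\,\varphi,\qquad
\varphi\,\partial_{X,Z}=\partial^c_{X,Z}\,\varphi,\qquad
\varphi\,p_*=p^c_*\,\varphi.
\end{equation}
It remains to compare $c$ and $d$ on $\F$.
\end{num}

\begin{num}
By Paragraph \ref{num:chern}, there is a unique series $\Psi(t)\in\F(X)[[t]]$ such
that $c(\lambda)=\Psi(d(\lambda))$ on $\PP^n_X$ for all $n$. It commutes with
pullback in $X$. The cases $n=0,1$ show that $\Psi(t)/t$ is an invertible power series.

For any line bundle $L$ over $X$, the class $w(L)=c(L)-\Psi(d(L))$ is zero. Indeed,
on $\PP(L\oplus\cO^{n+1})$ the class $w(\lambda)$ restricts to zero on $\PP^n_X$, so it
is a multiple of $d(\lambda)^{n+1}$ by Proposition \ref{prop:PBF}. Restricting to
$\PP(L)=X$, we see that $w(L)$ is a multiple of $d(L)^{n+1}$, which vanishes for large
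$n$.
\end{num}

\begin{df}
Let $V$ be a vector bundle of rank $r$. Write $\prod_{a=1}^rt_a/\Psi(t_a)$ as a series
in the elementary symmetric polynomials of the $t_a$, and substitute for these the
nilpotent Chern classes $d_1(V),\dots,d_r(V)$. The result is the \emph{Todd class}
$\td_\varphi(V)$.
\end{df}
It is a unit and commutes with pullback. By \eqref{eq:whitney} and the splitting
principle, it defines a homomorphism $\td_\varphi:K_0(X)\to\F^{0,0}(X)^\times$. This is
the class of \cite[Def. 4.1.4]{Deg}. We abbreviate it to $\td$.

\begin{lm}\label{lm:thom}
For any vector bundle $V$ over $X$, one has $\thom^c(V)=\td(-V).\thom^d(V)$.
\end{lm}
\begin{proof}
By the splitting principle and Proposition \ref{prop:PBF}, we may assume
$V=\bigoplus L_a$. Put $x_a=d(L_a)$ and $x=d(\lambda)\in\F(\bar V)$. Write
$\Psi(u)-\Psi(v)=(u-v)G(u,v)$ as power series. By \eqref{eq:whitney},
$$
\thom^c(V)=\prod_a\big(\Psi(x_a)-\Psi(x)\big)=\prod_aG(x_a,x)\,.\,\thom^d(V).
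$$
Since $x.\thom^d(V)=0$ by \eqref{eq:thom}, we may replace $G(x_a,x)$ by $G(x_a,0)$.
Finally, $G(t,0)=\Psi(t)/t$.
\end{proof}

\subsection{Closed immersions and residues}

\begin{thm}\label{thm:closed}
Let $(X,Z)$ be a regular pair, with immersion $i$. On the theory $\F$,
\begin{equation}\label{eq:closed}
i^c_*(z)=i^d_*\big(\td(-N_i).z\big).
\end{equation}
Moreover, for $u\in\E(X-Z)$,
$$
\partial^d_{X,Z}\big(\varphi(u)\big)
 =\td_\varphi(-N_ZX).\varphi\big(\partial_{X,Z}(u)\big).
$$
\end{thm}
\begin{proof}
The maps $\sigma_0^*$ and $\sigma_1^*$ do not involve the orientation, so
Lemma \ref{lm:thom} gives $\pur^c(z)=\pur^d(\td(-N_i).z)$. Forgetting the support gives
\eqref{eq:closed}. From
$\pur^d\partial^d_{X,Z}=\delta=\pur^c\partial^c_{X,Z}$ we get
$\partial^d_{X,Z}=\td(-N_i).\partial^c_{X,Z}$, and \eqref{eq:natural} concludes.
\end{proof}

\subsection{Projective lci morphisms}

\begin{num}
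Let $f:Y\to X$ be a projective lci morphism in $\base$. Consider two factorizations
$f=pi=qk$, where $i$ and $k$ are regular closed immersions into $P=\PP^n_X$ and
$Q=\PP^m_X$. Put $j=(i,k)$:
$$
\xymatrix@R=16pt@C=34pt{
&&P\ar^p[rd]&\\
Y\ar@/^10pt/^i[rru]\ar@/_10pt/_k[rrd]\ar^-j[r]
 &P\times_XQ\ar_{q'}[ru]\ar^{p'}[rd]&&X.\\
&&Q\ar_q[ru]&
}
$$
The immersion $j$ lifts both $i$ and $k$. By \eqref{eq:normal},
$$
\tau_f:=[N_j]-[N_i]-[N_k]=[k^*T_q]-[N_k]=[i^*T_p]-[N_i].
$$
So this class is the \emph{virtual tangent bundle} of $f$, and it does not depend on
the factorization. On $\F(P\times_XQ)$ we have
\begin{equation}\label{eq:fubini}
p^c_*\,q'^d_*=q^d_*\,p'^c_*.
\end{equation}
Indeed, this $\F(X)$-module is generated by the products $q'^*(a).p'^*(b)$, with
$a\in\F(P)$ and $b\in\F(Q)$ of even degree. By linearity and base change, both sides
send such a product to $p^c_*(a).q^d_*(b)$.
\end{num}

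\begin{thm}\label{thm:RR}
In any absolutely pure oriented theory, the map $f_*:=p_*i_*$ is independent of the
factorization of $f$. For $y\in\E(Y)$, one has
$$
\varphi\big(f_*(y)\big)=f^d_*\big(\td_\varphi(\tau_f).\varphi(y)\big).
$$
\end{thm}
\begin{proof}
Put $z=\varphi(y)$. Then
\begin{align*}
\varphi\big(p_*i_*(y)\big)
&=p^c_*\,i^c_*(z)
 &&\text{by \eqref{eq:natural}}\\
&=p^c_*\,i^d_*\big(\td(-N_i).z\big)
 &&\text{by \eqref{eq:closed} for }i\\
&=p^c_*\,q'^d_*\,j^d_*\big(\td(-N_i).z\big)
 &&\text{by Lemma \ref{lm:lift} for }d\\
&=q^d_*\,p'^c_*\,j^c_*\big(\td(N_j-N_i).z\big)
 &&\text{by \eqref{eq:fubini}, and \eqref{eq:closed} for }j\\
&=q^d_*\,k^c_*\big(\td(N_j-N_i).z\big)
 &&\text{by Lemma \ref{lm:lift} for }c\\
&=q^d_*\,k^d_*\big(\td(\tau_f).z\big)
 &&\text{by \eqref{eq:closed} for }k.
\end{align*}
When $\varphi$ is the identity and $c=d$, the Todd class is $1$ and this reads
$p_*i_*=q_*k_*$, which is the first assertion. In general, it is the second.
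\end{proof}

By Example \ref{ex:spectra}, Theorems \ref{thm:closed} and \ref{thm:RR} contain the
theorem of the introduction.

\begin{rem}
If one only wants the formula for a given factorization, even Lemma \ref{lm:lift} can be
omitted. For $Y=P=Q$ and $i=k=\mathrm{Id}$, the two uses of that lemma reduce by
linearity to \eqref{eq:section}. The computation then gives the formula for $p$, which
combines with \eqref{eq:closed} by Proposition \ref{prop:closed}(1).
\end{rem}

\end{document}
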